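\documentclass{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}

\begin{document}
\title{On Filippov and Sliding-Free Stabilizability for Continuous-Time Switched Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which kinds of feedback can stabilize a continuous-time switched linear system that is stabilizable by switching. A theorem of Lu and Zhang asserts that there is always a switching law under which all Filippov solutions converge. We prove this in the plane and disprove it in every higher dimension. More precisely, we compare switching stabilizability with Filippov stabilizability by conic, by static and by dynamic feedback. The four properties coincide if the dimension is at most two or there is only one mode. For every other dimension and number of modes they are pairwise different. We then prove a stronger equivalence theorem that holds in all dimensions. Every stabilizable system has an explicit memoryless law that attains any decay rate below the optimal one, switches with a positive average dwell time, and tolerates sampling. Its Filippov solutions are unique and do not slide, except from a set of initial states of codimension at least one. This codimension is optimal.
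\end{abstract}

\section{Introduction}
This paper concerns the stabilization of a switched linear system (SLS) with $M$ modes in $\R^n$, where the switching signal is the only control. Feedback laws for such a system are discontinuous, so stabilizability may depend on what is meant by a closed-loop solution.

Lu and Zhang~\cite[Theorem~4]{LZ} state that five properties are equivalent: switching stabilizability, feedback stabilizability in Filippov sense, sample-and-hold stabilizability with bounded sampling rate, discrete switching stabilizability, and the existence of a control-Lyapunov function (CLF) that is a minimum of finitely many quadratic forms. The passage from such a CLF to Filippov stability is their Lemma~8, quoted from~\cite{HML}. However, a Filippov solution can slide along a repelling ridge of the CLF, and the CLF need not decrease there. The companion paper~\cite{LZ2} excludes non-attractive sliding by definition, and is not affected by what follows.

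We show that in general no choice of law removes this difficulty, and we find what is true instead. Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item Every stabilizable SLS has a single memoryless law that is exponentially stabilizing for all Carath\'eodory solutions, for all finely sampled solutions, and for the Filippov solutions from almost every initial state. The law has a positive average dwell time, and its decay rate can be arbitrarily close to the optimal one.
\item For $n\le2$, every stabilizable SLS has a conic law that stabilizes all Filippov solutions.
\item For every $n\ge3$ and $M\ge2$, some stabilizable SLS has exponentially divergent Filippov solutions under every feedback, even a time-varying or dynamic one. The exceptional set in (i) is therefore unavoidable, and our bound on its dimension is sharp.
\item For the same $n$ and $M$, conic, static and dynamic Filippov stabilizability are also different from each other. In particular, subtracting $\lambda I$, $\lambda>0$, from every mode can destroy Filippov stabilizability.
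\end{enumerate}

The closest work on (iii) and (iv) is that of Blanchini, Colaneri and Valcher~\cite{BCV12,BCV13}. They found stabilizable positive systems with no smooth homogeneous CLF, which already casts doubt on the Filippov assertion. A stabilizable positive system can be stabilized by a periodic signal, so examples of that kind cannot give (iii). Sepulchre and Aeyels~\cite{SA} showed that stabilizable homogeneous nonlinear systems may have no homogeneous stabilizing feedback. Result (iv) shows that this happens for two linear modes. The link between Filippov stabilization and smooth CLFs is due to Clarke, Ledyaev and Stern~\cite{CLS}, and topological obstructions to Filippov stabilization go back to~\cite{Ryan,CR}. For planar systems, conic laws for two modes were studied in~\cite{XA}, and the positive case was settled in~\cite{BCV12}.

Concerning (i), homogeneous CLFs and sampled stabilizing feedback were obtained by Gr\"une~\cite{Gr}, and near-optimal rates by Jungers and Mason~\cite{JM}. Ancona and Bressan~\cite{AB} stabilize Carath\'eodory solutions of general control systems by patchy feedback, and we borrow their idea of ordered, inward-pointing patches. What we add is a formula for the patches in terms of a piecewise quadratic CLF. It yields the rate, the average dwell time in the sense of~\cite{HM}, and the three solution notions with one law.

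Section~II gives the definitions. Section~III proves a converse CLF theorem with prescribed rate, and Section~IV constructs the law. Section~V treats Filippov stabilizability. Section~VI assembles the main theorem. No proof relies on a result of~\cite{LZ}.

\textbf{Notations:} $\|\cdot\|$ is the Euclidean norm, $\mathrm{co}$ the convex hull, and $\dim$ the Hausdorff dimension. The one-sided derivative of $V$ at $x$ in direction $v$ is $DV(x;v)$. The constant $C$ may change from line to line.

\section{Stabilizability Notions}
Consider
\begin{equation}
\dot x=A_{\sigma(t)}x,\qquad \sigma(t)\in\Q=\{1,\dots,M\},\label{eq:ol}
\end{equation}
and let $\A=\mathrm{co}\{A_i:i\in\Q\}$. Solutions of $\dot x\in\A x$ are called \emph{relaxed}. By the Filippov--Wa\.zewski theorem~\cite{AC}, on a compact time interval a relaxed solution is a uniform limit of solutions of~\eqref{eq:ol} with the same initial state.

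\begin{defn}[Switching Stabilizability]
System~\eqref{eq:ol} has property (S) if for every $\epsilon>0$ there is $\delta>0$ such that from each $z$ with $\|z\|<\delta$, some measurable signal gives
\begin{equation}
\sup_{t\ge0}\|x(t)\|\le\epsilon,\qquad \lim_{t\to\infty}x(t)=0.\label{eq:as}
\end{equation}
\end{defn}

Call $\gamma\in\R$ \emph{attainable} if for each $z\ne0$ there are a signal $\sigma$ and a time $t$ with $e^{\gamma t}\|x(t)\|<\|z\|$, where $x(0)=z$. Allowing relaxed solutions does not change this notion. By compactness of the sphere, finitely many pairs $(\sigma,t)$ serve all $z$. The attainable numbers therefore form an open half-line $(-\infty,\gamma^*)$. Property (S) implies $\gamma^*>0$. If from every $z$ some relaxed solution satisfies
\begin{equation}
\|x(t)\|\le Ce^{-\gamma t}\|z\|,\qquad t\ge0,\label{eq:exp}
\end{equation}
then $\gamma\le\gamma^*$.

A \emph{law} is a measurable map $\nu:\R^n\to\Q$, with closed loop $\dot x=A_{\nu(x)}x$. We use three solution notions.
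\begin{itemize}
\item A \emph{Carath\'eodory solution} is absolutely continuous and satisfies the equation almost everywhere.
\item A \emph{sample-and-hold solution} uses the mode $\nu(x(t_k))$ on $[t_k,t_{k+1})$, where $0=t_0<t_1<\cdots\to\infty$.
\item A \emph{Filippov solution} of $\dot x=X(x)$ solves $\dot x\in\F(x)$. Here $\F(x)$ is the intersection of the sets $\overline{\mathrm{co}}\,X(B\setminus N)$ over all balls $B$ centered at $x$ and all null sets $N$.
\end{itemize}
For locally bounded measurable $X$, the map $\F$ is upper semicontinuous with nonempty compact convex values~\cite{Fil}.

\begin{defn}[Filippov Stabilizability]
System~\eqref{eq:ol} has property
\begin{itemize}
\item[(F)] if there is a law such that, for every $\epsilon>0$, all Filippov solutions starting close enough to $0$ satisfy~\eqref{eq:as};
\item[(C)] if (F) holds with a \emph{conic} law, that is, $\nu(cx)=\nu(x)$ for all $c>0$;
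\item[(D)] if the condition in (F) holds for the $x$-components of the Filippov solutions of some \emph{dynamic} closed loop
\[
\dot x=A_{\nu(x,\xi)}x,\quad \dot\xi=\Gamma(x,\xi),\quad \xi(0)=\xi_0\in\R^k,
\]
where $\nu,\Gamma$ are measurable and $\Gamma$ has linear growth.
\end{itemize}
\end{defn}
Property (F) is Definition~4 of~\cite{LZ}. Time-varying laws are included in (D) through $\dot\xi=1$.

\begin{defn}[Regular Stabilization]
A law is \emph{regularly stabilizing with rate} $\gamma>0$ if there are $C,\tau,h_0>0$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item Carath\'eodory solutions exist on $[0,\infty)$ from every state, and all satisfy~\eqref{eq:exp}. Along each of them, $\nu(x(t))$ agrees almost everywhere with a piecewise constant signal having at most $2M+T/\tau$ switches in any interval of length $T$.
\item All sample-and-hold solutions with $t_{k+1}-t_k\le h_0$ satisfy~\eqref{eq:exp}.
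\item Outside a set of initial states of dimension at most $n-1$, the Filippov solution is unique and is a Carath\'eodory solution.
\end{enumerate}
\end{defn}
Condition (R2) contains the sample-and-hold and discrete stabilizability of~\cite{LZ}, with signals depending on the initial state.

\begin{defn}[CLFs]
A \emph{pm-PQCLF of rate} $\beta>0$ is a function $V(x)=\min_jx^TP_jx$, with finitely many positive definite $P_j$, such that $\min_iDV(x;A_ix)\le-2\beta V(x)$ for all $x$. We write $J(x)$ for the set of indices attaining $V(x)$. A \emph{smooth CLF} is a $C^1$ function $V$ on a neighborhood of $0$ with $V(0)=0$, and with $V(x)>0$ and $\min_i\nabla V(x)\cdot A_ix<0$ for $x\neq0$.
\end{defn}

\section{Converse CLF Theorem with Prescribed Rate}
We need a sharper form of the converse theorem of~\cite{LZ}. It must preserve the rate and apply to every active quadratic piece.

\begin{thm}\label{thm:conv}
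If $0<\beta<\gamma^*$, there is a pm-PQCLF of rate $\beta$ such that
\begin{equation}
\min_i2x^TP_jA_ix\le-2\beta V(x)\quad\text{for all }x,\ j\in J(x).\label{eq:active}
\end{equation}
\end{thm}
\begin{proof}
Fix $\beta'\in(\beta,\gamma^*)$ and put $B_i=A_i+\beta'I$. Let $W(x)=\inf\|\Phi x\|^2$, where $\Phi$ ranges over the transition matrices of $\dot x=B_\sigma x$ over times at most $T$. Since $\beta'$ is attainable, we can fix $T$ so that $W(x)\le\vartheta\|x\|^2$ with $\vartheta<1$. Also $W(x)=\min_{P\in\mathcal P}x^TPx$ for a compact set $\mathcal P$ of positive definite matrices. In particular $W$ is locally Lipschitz.

Let $y$ be a unit vector at which $W$ is differentiable. Take transition matrices $\Phi_m$ with $\|\Phi_my\|^2\to W(y)$. Their durations are eventually bounded below, because $\vartheta<1$. For small $\epsilon>0$, the $m$th trajectory is at time $\epsilon$ at
\[
y_m=y+\epsilon v_m+O(\epsilon^2),\qquad v_m\in\mathrm{co}\{B_iy\},
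\]
uniformly in $m$. Its remaining part is admissible, so $W(y_m)\le\|\Phi_my\|^2$. Letting $m\to\infty$ and then $\epsilon\to0$ gives $\min_i\nabla W(y)\cdot B_iy\le0$. If $P_y\in\mathcal P$ attains $W(y)$, then $\nabla W(y)=2P_yy$. Hence $R_y=P_y+I-yy^T$ satisfies
\begin{equation}
y^TR_yy=W(y),\qquad \min_i2y^TR_yA_iy\le-2\beta'W(y).\label{eq:Ry}
\end{equation}

Such points $y$ are dense in the sphere. Choose a finite $\delta$-dense set of them and let $V(x)=\min_yx^TR_yx$. On the sphere, $V\le W+C\delta$. If $y$ is active at a unit vector $x$, then
\[
W(x)+1-(x\cdot y)^2\le x^TR_yx\le W(x)+C\delta .
\]
So $x$ is within $C\sqrt\delta$ of $y$ or $-y$. The matrices $R_y$ are uniformly bounded, and $W$ has a positive minimum on the sphere. Thus~\eqref{eq:Ry} implies~\eqref{eq:active} for small $\delta$. Finally, $DV(x;v)=\min_{j\in J(x)}2x^TP_jv$, so $V$ has rate $\beta$.
\end{proof}

\section{A Memoryless Law without Sliding}
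The law selects the first mode whose decay rate passes a threshold. The threshold is a sawtooth function of $V$, which has the effect of hysteresis but needs no memory.

\subsection{Construction}
Let $V$ be a pm-PQCLF of rate $\beta$, and let $0<\gamma<\beta$. For $x\ne0$ define
\begin{gather*}
d_{ij}(x)=\frac{2x^TP_jA_ix}{x^TP_jx},\\
g_i(x)=\min_{j\in J(x)}d_{ij}(x),\qquad \bar g_i(x)=\max_{j\in J(x)}d_{ij}(x).
\end{gather*}
Then $g_i(x)=DV(x;A_ix)/V(x)$ is lower semicontinuous, and $\bar g_i$ is upper semicontinuous. By homogeneity, some $c>0$ bounds all $|d_{ij}(x)|$ and $|\nabla d_{ij}(x)\cdot A_ix|$. Set
\[
\eta=\beta-\gamma,\qquad \kappa=c/\gamma,\qquad b=1+\eta/\kappa .
\]
On the \emph{shell} $S_k=\{b^k<V\le b^{k+1}\}$, $k\in\mathbb Z$, let $s(x)=b^{-k}V(x)-1$. Thus $0<\kappa s\le\eta$. Define
\begin{align*}
L_i&=\{x\neq0:\ g_i(x)+\kappa s(x)\le-2\gamma-\eta\},\\
O_i&=\{x\neq0:\ \bar g_i(x)+\kappa s(x)<-2\gamma-\eta\}\subset L_i.
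\end{align*}
Relative to each shell, $L_i$ is closed, $O_i$ is open, and both are semialgebraic. The sets $L_i$ cover $\R^n\setminus\{0\}$ because $\min_ig_i\le-2\gamma-2\eta$. The law is
\begin{equation}
\nu(x)=\min\{i:x\in L_i\},\qquad \nu(0)=1.\label{eq:law}
\end{equation}

Along $y(t)=e^{A_it}x$, the function $\log V(y(t))-ct^2/2$ is a minimum of concave functions, and so is concave. The right and left derivatives of $\log V(y(t))$ are $g_i(y(t))$ and $\bar g_i(y(t))$. Hence, for $t>0$,
\begin{align}
\bar g_i(y(t))&\le g_i(x)+ct,\label{eq:sc1}\\
\log V(y(t))&\le\log V(x)+g_i(x)t+ct^2/2.\label{eq:sc2}
\end{align}

\begin{lem}\label{lem:inward}
Let $x\in L_i\cap S_k$.
\begin{enumerate}[label=(\alph*)]
\item A curve $y$ with $y(0)=x$ and right derivative $A_ix$ at $0$ lies in $O_i\cap S_k$ for all small $t>0$.
\item The flow $e^{A_it}x$ lies in $O_i\cap S_k$ for all $t>0$ until $V$ reaches $b^k$.
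\end{enumerate}
\end{lem}
\begin{proof}
(a) For small $t>0$, only indices $j\in J(x)$ with $d_{ij}(x)=g_i(x)$ can be active at $y(t)$. So $\bar g_i(y(t))\le g_i(x)+ct+o(t)$. Also $y(t)\in S_k$ and $s(y(t))\le s(x)-2\gamma t+o(t)$. The claim follows from $2\gamma\kappa=2c>c$.

(b) Suppose that the flow lies in $O_i\cap S_k$ on $(0,t)$ and that $V>b^k$ at time $t$. Then $s$ has decreased by at least $2\gamma t$, and~\eqref{eq:sc1} shows that the flow is in $O_i$ at time $t$. Together with (a), this proves (b).
\end{proof}

\subsection{Closed-Loop Solutions}
\begin{thm}\label{thm:law}
The law~\eqref{eq:law} is regularly stabilizing with rate $\gamma$.
\end{thm}
\begin{proof}
\emph{Existence.} From $z\ne0$, follow the mode $i=\nu(z)$. By Lemma~\ref{lem:inward}, $\nu$ stays equal to $i$ until the trajectory meets some $L_l$ with $l<i$ or enters the next shell. This takes a positive time, and we restart at that point. Each shell contains at most $M$ such arcs, and crossing a whole shell takes time at least $(\log b)/c$. We obtain a solution on $[0,\infty)$, which we call the \emph{forward solution}.

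\emph{Proof of (R1).} Along any nonzero Carath\'eodory solution, $\frac{d}{dt}\log V=g_{\nu(x)}(x)\in[-c,-2\gamma]$ almost everywhere. This gives~\eqref{eq:exp}. It also shows that the times spent in a given shell form an interval $I$.

For fixed $i$, consider the times in $I$ at which $\nu(x)=i$, $\dot x=A_ix$ and $x\notin O_i$. By Lemma~\ref{lem:inward}(a), each of them is isolated from the right within this set, so the set is countable. Consequently $\nu(x(t))$ equals
\[
m(t)=\min\{i:x(t)\in O_i\}\qquad(\min\emptyset=\infty)
\]
for almost every $t\in I$.

Let $i$ be the least value of $m$ on $I$. Once $x(t)$ is in $O_i$, it follows mode $i$ as long as it stays there. By Lemma~\ref{lem:inward}(b) and openness, it stays there until the end of $I$. So $\{m=i\}$ is a terminal subinterval of $I$. Remove it and repeat. This shows that the mode has at most $M$ pieces on $I$. In time $T$ the solution meets at most $2+cT/\log b$ shells, so (R1) holds with $\tau=(\log b)/(Mc)$.

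\emph{Proof of (R2).} Since $g_{\nu(x)}(x)\le-2\gamma-\eta$, inequality~\eqref{eq:sc2} gives $V(e^{A_{\nu(x)}t}x)\le e^{-2\gamma t}V(x)$ for $t\le h_0=2\eta/c$. Iterate over the sampling intervals.

\emph{Proof of (R3).} Let $Z$ be the set of points of $\R^n\setminus\{0\}$ near which $\nu$ is not constant. It is relatively closed, locally semialgebraic, and of dimension at most $n-1$. Let $H$ consist of the points near which $Z$ is a smooth hypersurface and each field $A_ix$ is either everywhere transversal or everywhere tangent to it. By the dimension theory of semialgebraic sets~\cite{BCR}, $Y=Z\setminus H$ has dimension at most $n-2$.

Consider the forward solution from $z\notin Z\cup\{0\}$. It is piecewise analytic, so its times in $Z$ form a locally finite union of points and intervals. Suppose that it arrives at $y\in H$ from a side on which $\nu=j$. Then $A_jy$ is transversal, since otherwise $H$ would be locally invariant under mode $j$.

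Put $i=\nu(y)$. For small $t>0$, the point $y_t=e^{A_it}y$ lies in $O_i$, in the interior of a shell, and outside $L_l$ for all $l<i$. So $\nu\equiv i$ near $y_t$. If $y_t$ were on $H$ or on the incoming side, we would get $i=j$, although mode $j$ crosses to the other side. Thus $A_iy$ is transversal and points to the other side, where $\nu=i$. Near $y$, all Filippov velocities therefore cross $H$ strictly in the same direction. It follows that the forward solution is the only Filippov solution from $z$, provided that it never meets $Y$.

Let $Y_0=Y$. Let $Y_{m+1}$ be the set of $y\in H$ such that, for some $i$ and $t>0$, $A_iy$ is transversal to $H$ and $e^{A_it}y\in Y_m$. By the implicit function theorem, $Y_{m+1}$ is covered by countably many smooth images of subsets of $Y_m$. Hence $\dim Y_m\le n-2$ for all $m$. A forward solution from $z\notin Z$ that meets $Y$ has switched finitely often before its first visit, each time at a transversal crossing. So $z\in\bigcup_{m,i}\{e^{-A_it}y:y\in Y_m,\ t\ge0\}$. This set and $Z$ have dimension at most $n-1$.
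\end{proof}

\begin{rem}
The law satisfies $\nu(\pm\sqrt b\,x)=\nu(x)$, but in general it cannot be made conic. Take the stabilizable pair $\mathrm{diag}(1,-2)$, $\mathrm{diag}(-2,1)$ and a conic law. In the positive quadrant, $\log(x_1/x_2)$ has derivative $\pm3$, with a sign determined by its own value. A Carath\'eodory solution with locally finitely many switches cannot reverse this motion. So it never switches, and it diverges.
\end{rem}

\section{Stabilizability in Filippov Sense}
\subsection{Smooth CLFs and a Determinant Obstruction}
The two lemmas below adapt known arguments~\cite{CLS,Ryan,CR} to SLSs.

\begin{lem}\label{lem:smooth}
Property (F) holds if and only if there is a smooth CLF $V$. If $V$ is defined on $\R^n$ and $V(\rho x)=\rho^2V(x)$ for some $\rho>1$, then some law makes all Filippov solutions satisfy~\eqref{eq:exp} with $\gamma>0$. If this identity holds for all $\rho>0$, the law can be taken conic.
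\end{lem}
\begin{proof}
Given $V$, let $\nu(x)$ be the least index minimizing $\nabla V(x)\cdot A_ix$. By continuity, $\F(x)$ lies in the convex hull of the vectors $A_ix$ with $i$ a minimizer at $x$. So $\dot V=\min_i\nabla V\cdot A_ix$ along all Filippov solutions, and (F) follows. Under the scaling identity, compactness of $\{1\le\|x\|\le\rho\}$ shows that $V$ and $-\dot V$ are comparable to $\|x\|^2$. If $V$ is homogeneous, $\nu$ is conic.

For the converse we use the following theorem~\cite{CLS,TP}. If $\F$ is upper semicontinuous with nonempty compact convex values, and $0$ is asymptotically stable for all solutions of $\dot x\in\F(x)$, then on the basin of attraction there is a smooth positive definite $V$ with $\nabla V(x)\cdot v<0$ for all $x\ne0$ and $v\in\F(x)$. Since $\F(x)\subset\A x$, this $V$ is a smooth CLF.
\end{proof}

\begin{lem}\label{lem:det}
If $\det(-A)<0$ for all $A\in\A$, then (F) fails.
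\end{lem}
\begin{proof}
Suppose that $V$ is a smooth CLF. For small $x\ne0$, let $A(x)\in\A$ have weights proportional to $\max\{0,-\nabla V(x)\cdot A_ix\}$. Then $A(x)$ is continuous and $\nabla V(x)\cdot A(x)x<0$. On a small sphere, $-A(x)x$ thus has the same degree as $\nabla V$. That degree is $1$, because $0$ is an isolated critical point and a local minimum of $V$~\cite{Am}. But the homotopy $-((1-t)A(x)+tA_1)x$ has no zeros on the sphere, so the degree is $\operatorname{sign}\det(-A_1)=-1$.
\end{proof}

\subsection{Planar Systems}
\begin{thm}\label{thm:plane}
If $n=2$ and $\gamma^*>0$, there is a smooth CLF that is homogeneous of degree two. Hence (C) holds.
\end{thm}
\begin{proof}
If $\A$ contains a Hurwitz matrix, there is a quadratic CLF. Assume that it contains none.

Write $x=e^r(\cos\theta,\sin\theta)$. A matrix $A$ induces $\dot\theta=f_A(\theta)$ and $\dot r=h_A(\theta)$. These functions are $\pi$-periodic in $\theta$ and linear in $A$. Call $(\theta,q)$ \emph{good} if $h_A(\theta)+qf_A(\theta)<0$ for some $A\in\A$. It suffices to find a continuous $\pi$-periodic function $q$ with mean zero and good graph, for then $\exp(2r+2\int_0^\theta q)$ is the required CLF.

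A good pair has \emph{type $+$} if it has a witness $A$ with $f_A>0$, and \emph{type $-$} if it has one with $f_A<0$. Both types are open conditions, and type $+$ is preserved when $q$ decreases. Let
\[
E=\{\theta:\ f_A(\theta)=0>h_A(\theta)\text{ for some }A\in\A\}.
\]
By convexity of $\A$, a good pair with $\theta\notin E$ has exactly one type.

Write the function of Theorem~\ref{thm:conv} as $e^{2r+2w(\theta)}$, and let $q_0=w'$. It has mean zero and is continuous except for finitely many downward jumps per period. By~\eqref{eq:active}, its one-sided values are good. Consequently:
\begin{itemize}
\item[$(*)$] on an interval disjoint from $E$, if $q_0$ has type $+$ at one point, then it has type $+$ at all later points.
\end{itemize}
Let $N_+$ be the set of directions where $f_A\ge0$ for all $A\in\A$, and $N_-$ the set where $f_A\le0$ for all $A\in\A$.

\emph{Case 1: one of $E$, $N_+$, $N_-$ is empty.} If $E=\emptyset$, then $(*)$ and periodicity show that $q_0$ has constant type. After a reflection of the plane we may therefore assume that $N_-=\emptyset$, and that $q_0$ has type $+$ everywhere if $E=\emptyset$. The function
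\[
\bar q(\theta)=\sup\{-h_A(\theta)/f_A(\theta):\ A\in\A,\ f_A(\theta)>0\}
\]
is lower semicontinuous with values in $(-\infty,\infty]$, and every $q<\bar q(\theta)$ is good.

We claim that $\int_0^\pi\bar q>0$. If $E=\emptyset$, this follows from $\bar q>q_0$. Otherwise take $\theta_*\in E$ with witness $A_*$, and a mode $A_i$ with $f_{A_i}(\theta_*)>0$. Put $A=(1-\epsilon)A_*+\epsilon A_i$, where $\epsilon=C|\theta-\theta_*|$ and $C$ is large. For $\theta\ne\theta_*$ near $\theta_*$, $f_A(\theta)$ is positive and $O(|\theta-\theta_*|)$, while $h_A(\theta)$ is negative and bounded away from $0$. So $\int_0^\pi\bar q=\infty$.

By monotone approximation, some continuous periodic function not exceeding $\bar q$ has positive mean. Subtracting this mean gives $q$.

\emph{Case 2: there are distinct directions $\theta_1\in N_+$ and $\theta_2\in N_-$.} Take $\theta_1<\theta_2<\theta_1+\pi$, and use the corresponding unit vectors as a basis. All modes then have nonnegative off-diagonal entries. Add a small $\epsilon>0$ to these entries. The CLF of Theorem~\ref{thm:conv} still satisfies~\eqref{eq:active} with a smaller rate, so $(*)$ applies to the perturbed system.

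Now every $f_A$ is positive at $0$ and negative at $\pi/2$. So $q_0$ has type $+$ at $0$ and type $-$ at $\pi/2$, and $E$ must meet $(0,\pi/2)$. Some perturbed convex combination thus has a positive eigenvector with a negative eigenvalue. By Perron--Frobenius theory it is Hurwitz, and so is the entrywise smaller unperturbed combination. This contradicts our assumption.

\emph{Case 3: $N_+=N_-$ is a single direction, say $\theta=0$.} All modes are upper triangular. Since $\gamma^*>0$, some mode $A'$ has a negative first diagonal entry, and some mode $A''$ has a negative second diagonal entry. In each of them the other diagonal entry is nonnegative, as neither is Hurwitz. So near $0$, $h_{A'}<0$ and $f_{A'}$ has the sign of $\theta$. Also, $A''$ has an eigendirection $\theta_*\in(0,\pi)$ with negative eigenvalue.

For small $\delta$, all $q\le0$ are good over $[0,\delta]$, and all $q\ge0$ are good over $[\pi-\delta,\pi]$. Over $[\delta,\pi-\delta]$ both signs of $f_A$ are available, so there is $q_1>0$ such that all $|q|\ge q_1$ are good. The mode $A''$ makes all $|q|\le q_1$ good over an interval $I\subset(\delta,\pi-\delta)$ around $\theta_*$.

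Let $q$ decrease from $q(0)=0$ to $q(\delta)=-q_1$ and stay there until $I$. After $I$, let it equal $q_1$ up to $\pi-\delta$ and then decrease to $q(\pi)=0$. Over $I$ every value is good, so we can complete $q$ continuously with mean zero.
\end{proof}

\subsection{A Stabilizable System That No Feedback Stabilizes}
\begin{thm}\label{thm:nodyn}
The pair
\[
A_1=\begin{bmatrix}20&1&0\\0&20&0\\1&-1&-1\end{bmatrix},\quad
A_2=\begin{bmatrix}-1&0&0\\1&-1&0\\0&0&3\end{bmatrix}
\]
has $\gamma^*>0$. For every dynamic closed loop and all $a,a'>0$, some Filippov solution starting on the segment
\[
\Sigma=\{(\ell+a,\ \ell-a,\ a'):\ |\ell|\le2a\}
\]
satisfies $(x_1-x_2)x_3\ge2aa'e^t$ for all $t\ge0$. In particular (D) fails.
\end{thm}
\begin{proof}
We first steer every state to $0$ asymptotically. If $x_1=x_2=0$, use mode~1. If $x_3=0$, use mode~2. Otherwise it is enough to make $x_3$ change sign, since we can switch to mode~2 at the moment when $x_3=0$.

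Under mode~1, $x/x_1$ converges to $y=(1,0,1/21)$. Starting from $y$, mode~2 leads in time $2$ to a positive multiple of $(1,2,e^8/21)$. From the latter point, mode~1 gives
\begin{align*}
e^{1/2}x_3(\tfrac12)&=\frac{e^8}{21}+\int_0^{1/2}e^{21t}(2t-1)\,dt\\
&=\frac1{21}\Big(e^8+1-\frac2{21}(e^{10.5}-1)\Big)<0,
\end{align*}
because $e^8<2981$ and $e^{10.5}>36000$. By continuity, the same maneuver reverses the sign of $x_3$ from all directions near $\pm y$. Hence $\gamma^*>0$.

The second claim follows from a connectedness argument of Wa\.zewski type. The $x$-component of any closed-loop Filippov solution is relaxed. Its first two coordinates solve a linear equation with nonnegative off-diagonal entries. So $(x_1,x_2)$ never vanishes if it is initially nonzero, and the disjoint open sets $\Pi_\pm=\{\pm x_1>0,\ \pm x_2>0\}$ are forward invariant. One endpoint of $\Sigma$ lies in each of them.

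For an upper semicontinuous inclusion with nonempty compact convex values and linear growth, the solutions on $[0,T]$ from a compact connected set form a compact connected set~\cite{Davy},~\cite[\S7]{Fil}. So for every $T$, some solution from $\Sigma\times\{\xi_0\}$ is outside $\Pi_+\cup\Pi_-$ at time $T$, and hence on all of $[0,T]$. By compactness, one solution stays outside forever. By continuity it remains in $\{x_1\ge0\ge x_2\}$.

In that region $m=x_1-x_2$ is positive, and
\begin{align*}
\text{mode 1:}&\quad\dot m=20m+x_2\ge19m,&&\dot x_3\ge-x_3,\\
\text{mode 2:}&\quad\dot m=-m-x_1\ge-2m,&&\dot x_3=3x_3.
\end{align*}
Under any convex combination of the modes, $x_3$ therefore stays positive and $\frac d{dt}\log(mx_3)\ge1$.
\end{proof}

\subsection{A System That Needs a Non-Conic Law}
Fix $\lambda=10^{-3}$ and consider the two modes $A(\pm1)$, where
\begin{equation}
A(u)=\begin{bmatrix}\lambda+u&\epsilon&-u\\1&\lambda-u&0\\0&Ku&-K\end{bmatrix}.\label{eq:Au}
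\end{equation}
Their convex hull is $\{A(u):|u|\le1\}$. For $\epsilon=0$ and large $K$, the coordinate $x_3$ tracks $ux_2$. Then $p=(x_1,x_2)$ approximately solves
\begin{equation}
\dot p_1=(\lambda+u)p_1-u^2p_2,\qquad\dot p_2=p_1+(\lambda-u)p_2.\label{eq:red}
\end{equation}
We first stabilize this non-affine system, using $\log|p_2|$ as a clock.

\begin{lem}\label{lem:red}
There is a smooth $U:\R^2\setminus\{0\}\to[-1,1]$ with $U(e^{2\pi}p)=U(p)$ such that~\eqref{eq:red} with $u=U(p)$ is globally exponentially stable.
\end{lem}
\begin{proof}
With $s=p_1/p_2$ and $r=\log|p_2|$, system~\eqref{eq:red} reads
\[
\dot s=-(s-u)^2,\qquad \dot r=\lambda+s-u .
\]
Let $u_+(s)$ be a smooth majorant of $\max\{-\frac12,s+2\lambda\}$ that equals this maximum outside $(-1,-\frac14)$ and is nonpositive inside that interval. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Set
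\[
U=-\tfrac12+\chi(32s+3\sin r)\big(u_+(s)+\tfrac12\big).
\]
Then $|U|\le1$, $U=-\frac12$ for $s\ge\frac18$, and $U=u_+$ for $s\le-\frac18$. In particular $U=-\frac12$ for $|s|\ge1$, so $U$ extends smoothly across $p_2=0$. We follow one cycle of $s$ around the projective line.

\emph{From $s=-1$ through $\infty$ to $s=\frac18$.} Here $u=-\frac12$, and the passage takes time less than $4$. The quantity $(s+\frac12)p_2$ grows exactly like $e^{\lambda t}$, and $|s+\frac12|$ goes from $\frac12$ to $\frac58$. So $r$ gains less than $1$.

\emph{From $s=\frac18$ to $s=-\frac18$.} If $s\in[0,\frac18]$ and $\sin r\ge\frac13$, then $u=-\frac12$, so $0<\dot r<1$ and $\dot s\le-\frac14$. A maximal $r$-interval with $\sin r\ge\frac13$ has length greater than $2$. Crossing it would lower $s$ by more than $\frac12$, which is impossible. So $r$ gains less than $4\pi$ while $s\in[0,\frac18]$.

If $s\in[-\frac18,0]$ and $\sin r\le-\frac13$, then $u=s+2\lambda$ and $\dot r=-\lambda$. So $r$ gains less than $2\pi$ while $s\in[-\frac18,0]$.

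During this phase $\int(s-u)^2dt\le\frac14$. By the Cauchy--Schwarz inequality, the gain of $r$ after time $t$ is at least $\lambda t-\sqrt t/2$. As the gain is below $6\pi$, the phase has uniformly bounded duration.

\emph{From $s=-\frac18$ to $s=-1$.} Here $\dot s\le-4\lambda^2$ and $\dot r\le-\lambda$, with equality for $s\ge-\frac14$. So the duration is bounded, and $r$ loses at least $1/(32\lambda)=31.25$.

Each cycle thus takes a bounded time and changes $r$ by less than $1+6\pi-31.25<-11$. The same estimates show that every solution reaches $s=-1$ in a bounded time. Since $\|\dot p\|\le C\|p\|$, exponential stability follows.
\end{proof}

\begin{thm}\label{thm:nonconic}
For large $K$ and then small $\epsilon>0$, the pair $A(\pm1)$ satisfies (F) but not (C). The damped pair $A(\pm1)-\lambda I$ satisfies (D) but not (F). In both positive statements the stability is global and exponential.
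\end{thm}
\begin{proof}
\emph{A smooth CLF.} Let $\rho=e^{2\pi}$. Let $G$ be the closed-loop field of Lemma~\ref{lem:red} and $\phi_t$ its flow. Choose $T$ with $\|\phi_T(p)\|^2\le\|p\|^2/2$ for all $p$, and put
\[
V_0(p)=\int_0^T\|\phi_t(p)\|^2dt,\qquad\omega(p)=U(p)p_2 .
\]
Both functions are smooth for $p\ne0$, with $V_0(\rho p)=\rho^2V_0(p)$ and $\omega(\rho p)=\rho\,\omega(p)$. Hence $V_0$ is $C^1$ on $\R^2$, and
\begin{gather*}
\|\nabla V_0\|\le C\|p\|,\qquad\nabla V_0\cdot G\le-\|p\|^2/2,\\
|\omega|\le\|p\|,\qquad\|\nabla\omega\|\le C.
\end{gather*}
Let $\psi:[0,\infty]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty]$. Define
\[
\tilde\omega(x)=\psi\Big(\frac{\|p\|}{\delta|x_3|}\Big)\omega(p),\qquad V(x)=V_0(p)+(x_3-\tilde\omega(x))^2 .
\]
Fix $\delta>0$ so small that $|\tilde\omega|\le|x_3|/4$ and $|\partial_3\tilde\omega|\le1/4$ on the cone $\|p\|\le\delta|x_3|$. The function $V$ is $C^1$, positive definite and independent of $K$, and $V(\rho x)=\rho^2V(x)$.

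Take $\epsilon=0$ first. On the cone choose $u=0$. There $x_3\,\partial_3V\ge\frac98x_3^2$, so
\[
\nabla V\cdot A(0)x\le(C-K)x_3^2 .
\]
Off the cone choose $u=U(p)$, and let $v=x_3-\omega(p)$. Then $\dot p=G(p)-(Uv,0)$ and $\dot v=-Kv-\nabla\omega\cdot\dot p$. Therefore
\[
\nabla V\cdot A(u)x\le-\tfrac12\|p\|^2+C|v|(\|p\|+|v|)-2Kv^2 .
\]
The constants do not depend on $K$. For large $K$, both bounds are negative when $x\ne0$. As $A(u)$ is affine in $u$, the function $V$ is a smooth CLF for $A(\pm1)$. By compactness of $\{1\le\|x\|\le\rho\}$, it remains one for small $\epsilon>0$. Lemma~\ref{lem:smooth} gives a globally exponentially stabilizing law $\nu$.

\emph{The damped pair.} Use the clock $\dot\xi=1$, $\xi(0)=0$, and the law $\nu(e^{\lambda\xi}x)$. Along any Filippov solution, $y=e^{\lambda t}x$ moves by a convex combination of the undamped modes that minimize the derivative of $V$ at $y$. So $V(y)$ decays exponentially, and (D) holds. On the other hand,
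\[
\det(A(u)-\lambda I)=\lambda u^2+\epsilon(K+\lambda)>0\quad\text{for all }u.
\]
Since $n=3$, Lemma~\ref{lem:det} shows that the damped pair fails (F).

\emph{No conic law.} For a conic law and the undamped pair, $\F(cx)=c\F(x)$ for all $c>0$. The same law applied to the damped pair has the Filippov map $\F(x)-\lambda x$. Its solutions are therefore $e^{-\lambda t}$ times those of the undamped loop. So (C) for $A(\pm1)$ would imply (F) for the damped pair, which is false.
\end{proof}

\begin{rem}
No criterion that is preserved by damping can characterize (F). This rules out the usual decrease conditions on homogeneous functions, whether piecewise quadratic, polyhedral or smooth. Moreover, $\gamma^*>0$ and the hypothesis of Lemma~\ref{lem:det} are both open conditions. So the Filippov assertion of~\cite{LZ} fails on a nonempty open set of pairs of $3\times3$ matrices.
\end{rem}

\section{Equivalent and Inequivalent Characterizations}
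We can now state the main result.

\begin{thm}\label{thm:main}
Consider system~\eqref{eq:ol} with $M$ modes in $\R^n$.
\begin{enumerate}[label=\arabic*)]
\item The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item the system is switching stabilizable;
\item $\gamma^*>0$;
\item it admits a pm-PQCLF;
\item it admits a regularly stabilizing law.
\end{enumerate}
In iii) and iv), every rate in $(0,\gamma^*)$ is possible, and no rate above $\gamma^*$ is.
\item Property (F) is equivalent to the existence of a smooth CLF, and
\[
\mathrm{(C)}\Longrightarrow\mathrm{(F)}\Longrightarrow\mathrm{(D)}\Longrightarrow\mathrm{(S)}.
\]
If $n\le2$ or $M=1$, the four properties are equivalent. For every $n\ge3$ and $M\ge2$, none of the three implications can be reversed.
\item For every $n\ge3$ and $M\ge2$, there is a stabilizable system for which, under every law, the initial states of divergent Filippov solutions form a set of dimension at least $n-1$. So the bound in (R3) is optimal.
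\end{enumerate}
\end{thm}
\begin{proof}
1) The implication i)$\Rightarrow$ii) was noted in Section~II. Theorem~\ref{thm:conv} gives ii)$\Rightarrow$iii), Theorem~\ref{thm:law} gives iii)$\Rightarrow$iv), and (R1) gives iv)$\Rightarrow$i). The same two theorems provide all rates below $\gamma^*$. A larger rate would yield~\eqref{eq:exp} with some $\gamma>\gamma^*$, which is impossible.

2) The first claim is Lemma~\ref{lem:smooth}, and the first two implications are immediate. Under (D), a relaxed solution tends to $0$ from every small state, and by scaling from every state. So $\gamma^*>0$, and (S) follows from 1).

If $n=1$ or $M=1$, (S) forces some mode to be Hurwitz, and a constant law works. If $n=2$, Theorem~\ref{thm:plane} gives (S)$\Rightarrow$(C). For $n=3$ and $M=2$, Theorems~\ref{thm:nodyn} and~\ref{thm:nonconic} give the three counterexamples.

For $n>3$, replace each undamped mode $A$ by $A\oplus(-I_{n-3})$, and let $x'$ denote the new coordinates. The proof of Theorem~\ref{thm:nodyn} applies to each segment $\Sigma\times\{x'\}$. In Theorem~\ref{thm:nonconic}, use the CLF $V+\|x'\|^2$. The sign of $\det(\lambda I-A)$ is unchanged. For $M>2$, add convex combinations of the two modes. This leaves $\A$ unchanged, so all the arguments still apply.

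3) In the system of Theorem~\ref{thm:nodyn}, extended as above, each segment $\Sigma\times\{x'\}$ contains the initial state of a divergent solution. The linear map $x\mapsto((x_1-x_2)/2,x_3,x')$ therefore sends the set of such states onto a set containing $(0,\infty)^2\times\R^{n-3}$. Hence its dimension is at least $n-1$.
\end{proof}

\section{Conclusion}
A piecewise quadratic CLF characterizes switching stabilizability in every dimension. It yields a memoryless law with nearly optimal rate, positive average dwell time, and no sliding outside an exceptional set of codimension at least one. It guarantees the stability of all Filippov solutions only when $n\le2$ or $M=1$. In all other cases conic, static and dynamic feedback stabilize three different proper subclasses of the stabilizable systems. We have not determined whether the local property (F) always implies its global or exponential version, or whether the average dwell time in (R1) can be replaced by a minimum dwell time.

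\end{document}
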